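\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bottom}}

\title{An Optimal Algorithm for Planar Rectilinear Discrete 3-Center,\\ and the Complexity of Size-3 Geometric Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the rectilinear discrete 3-center problem, and the related problem of covering $n$ points by three out of $n$ given boxes. We improve all the planar algorithms of Chan, He, and Yu (ICALP 2023) and extend the range of subquadratic algorithms to four dimensions.
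\begin{itemize}
\item We solve rectilinear discrete 3-center in 2D in $O(n\log n)$ deterministic time, which is optimal. The previous bound was $\OO(n^{3/2})$.
\item We solve size-3 set cover for arbitrary rectangles in 2D in $\OO(n)$ time, down from $\OO(n^{5/3})$.
\item We show that the weighted version is equivalent, up to polylogarithmic factors, to finding a minimum-weight triangle in a graph with $n$ edges. This lowers its running time from $\OO(n^{7/4})$ to $\OO(n^{3/2})$, and to $O(n^{1.49994})$ for polynomially bounded integer weights.
\item We give the first subquadratic algorithms for rectilinear discrete 3-center in 3D and 4D. They take $\OO(n^{3/2})$ and $\OO(n^{7/4})$ time.
\item We give reductions showing that the exponents $3/2$ in 3D, $7/4$ in 4D, and $2$ from 5D onward cannot be lowered by a combinatorial algorithm, unless 3SUM on $\{0,\ldots,n-1\}$ has a truly subquadratic combinatorial algorithm. In 3D and from 9D onward, the usual hypotheses on triangles and cliques suffice. For arbitrary algorithms in 3D, we obtain an $\Omega(n^{6/5-\delta})$ lower bound under the Sparse Triangle Hypothesis.
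\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{The rectilinear discrete 3-center problem}

The input to the \emph{rectilinear discrete $k$-center} problem is a set $P$ of $n$ points in $\R^d$. The task is to find the smallest $\rho$ such that $k$ hypercubes of side length $2\rho$, centered at points of $P$, cover $P$.\footnote{Boxes and hypercubes are closed and axis-aligned, and $d$ is a constant. The notation $\OO$ suppresses polylogarithmic factors, and $\delta$ stands for any positive constant. Our algorithms also allow the centers to come from a second set of $n$ points. We use the real RAM, with $O(\log n)$-bit words for indices.}

If the centers may be placed anywhere, the case $k=3$ is well understood. Sharir and Welzl~\cite{SW} solved it in linear time in the plane, and Cabello et al.~\cite{Cab} solved it in $O(n\log n)$ time in every dimension. The discrete problem with $k=2$ also takes near-linear time in every dimension~\cite{BS,KKS}, and Bespamyatnikh and Segal~\cite{BS} gave an optimal algorithm for it in the plane.

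For the discrete problem with $k=3$, trying all pairs of centers takes $\OO(n^2)$ time. Chan, He, and Yu~\cite{CHY} were the first to do better, with an $\OO(n^{3/2})$-time algorithm in $\R^2$. They also proved a conditional $\Omega(n^{4/3-\delta})$ lower bound in $\R^4$. We know of no later improvement of either result. Two questions from their paper have remained open:

\begin{question}\label{q1}
Does the superlinear lower bound hold already in $\R^2$ or $\R^3$?
\end{question}

\begin{question}\label{q2}
Can subquadratic time be achieved in dimensions above two?
\end{question}

\subsection{Geometric set cover of size 3}

Testing a given value of $\rho$ is an instance of \emph{size-3 set cover}: given a set $P$ of $n$ points and a set $R$ of $n$ boxes, find three boxes of $R$ whose union contains $P$. In the \emph{weighted} version, the boxes have weights and the total weight is to be minimized. Table~\ref{t1} lists the four planar bounds of~\cite{CHY}. That paper also reduces minimum-weight triangle to the weighted problem for unit squares, and concludes an $\Omega(n^{3/2-\delta})$ lower bound under the APSP Hypothesis. Alman and Vassilevska Williams~\cite{AV} have since refuted the hypothesis. The reduction remains valid, but it does not by itself yield an algorithm.

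\begin{question}\label{q3}
Is weighted size-3 set cover for rectangles any harder than minimum-weight triangle?
\end{question}

\subsection{New results}

\paragraph{New algorithms.}
All our algorithms are deterministic.
\begin{itemize}
\item In $\R^2$, rectilinear discrete 3-center takes $O(n\log n)$ time (Theorem~\ref{thm:opt}), and size-3 set cover for rectangles takes $\OO(n)$ time (Theorem~\ref{thm:rect}). So the answer to Question~\ref{q1} is no in the plane.
\item Weighted size-3 set cover for rectangles reduces to minimum-weight triangle with $\OO(n)$ edges (Theorem~\ref{thm:wt}). So the answer to Question~\ref{q3} is no.
\item Rectilinear discrete 3-center takes $\OO(n^{3/2})$ time in $\R^3$ and $\OO(n^{7/4})$ time in $\R^4$ (Theorems~\ref{thm:3d} and~\ref{thm:4d}). So the answer to Question~\ref{q2} is yes.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
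\begin{tabular}{|l|c|l|}\hline
problem in $\R^2$ & \cite{CHY} & this paper\\\hline
rectilinear discrete 3-center & $\OO(n^{3/2})$ & $\Theta(n\log n)$\\
unweighted rectangles & $\OO(n^{5/3})$ & $\OO(n)$\\
weighted unit squares & $\OO(n^{8/5})$ & $\OO(n^{3/2})$, equivalent to minimum-weight triangle\\
weighted rectangles & $\OO(n^{7/4})$ & $\OO(n^{3/2})$, equivalent to minimum-weight triangle\\\hline
\end{tabular}
\caption{Discrete 3-center and size-3 set cover in the plane.}\label{t1}
\end{table}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|}\hline
$d$ & upper bound & lower bound, combinatorial & lower bound, general\\\hline
3 & $\OO(n^{3/2})$ {\bf (new)} & $n^{3/2-\delta}$, BMM {\bf (new)} & $n^{6/5-\delta}$ {\bf (new)}\\
4 & $\OO(n^{7/4})$ {\bf (new)} & $n^{7/4-\delta}$, Small 3SUM {\bf (new)} & $n^{4/3-\delta}$ \cite{CHY}\\
5--8 & $\OO(n^2)$ & $n^{2-\delta}$, Small 3SUM {\bf (new)} & $n^{4/3-\delta}$ \cite{CHY}\\
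$\ge 9$ & $\OO(n^2)$ & $n^{2-\delta}$, Clique {\bf (new)} & $n^{4/3-\delta}$ \cite{CHY}\\\hline
\end{tabular}
\caption{Rectilinear discrete 3-center in $\R^d$. The last column assumes the Sparse Triangle Hypothesis.}\label{t2}
\end{table}

\paragraph{New lower bounds.}
The planar $O(n\log n)$ bound is optimal for algebraic computation trees (Theorem~\ref{thm:lb2}). Table~\ref{t2} shows our conditional bounds in higher dimensions. They answer Question~\ref{q1} positively in $\R^3$. Together with the algorithms, they determine the exponent of combinatorial algorithms in every dimension, subject to the assumptions below. For arbitrary algorithms, a gap remains in every dimension $d\ge3$.

\paragraph{On the hypotheses.}
Besides the APSP Hypothesis, the 3SUM and Hyperclique Hypotheses have recently been refuted~\cite{AV,CIMY1,Fis}. We therefore state each conditional bound as a reduction, which is valid regardless of any hypothesis. Table~\ref{t2} interprets the reductions under four assumptions.
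\begin{itemize}
\item \emph{Sparse Triangle:} triangle detection in graphs with $m$ edges has no $O(m^{4/3-\delta})$-time algorithm. To our knowledge, this has not been refuted.
\item \emph{Combinatorial BMM} and \emph{Combinatorial Clique:} no combinatorial algorithm detects a triangle in $O(N^{3-\delta})$ time, respectively a $k$-clique in $O(N^{k-\delta})$ time, in graphs with $N$ vertices (see~\cite{WW}).
\item \emph{Combinatorial Small 3SUM:} no combinatorial algorithm decides in $O(n^{2-\delta})$ time whether three sets $A,B,C\subseteq\{0,\ldots,n-1\}$ satisfy $(A+B)\cap C\ne\emptyset$.
\end{itemize}
The first three are also used in~\cite{CHY}. The last is less established. Small 3SUM is easy with the FFT, so ``combinatorial'' must here exclude fast polynomial multiplication as well as fast matrix multiplication. The notion is informal; see the discussion in~\cite{CIMY2}. Apart from the $O(n^{1.49994})$ bound, our algorithms use only sorting, searching, and enumeration.

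\paragraph{Techniques.}
As in~\cite{CHY}, we generate a short list of pairs of boxes and complete each pair by range searching. The new ingredient is an exchange argument. To replace a box in a cover, it is enough to know a suitable \emph{threshold} for all but one of its sides. If the three boxes intersect pairwise, such a threshold can be read off from a single other box, except when three sides on three different axes interact. This exception cannot occur in the plane, so no grid is needed there.

In $\R^3$ and $\R^4$ we bring back the first step of the grid algorithm of~\cite{CHY}. We combine it with a doubling argument, and with the linear complexity of a union of orthants in $\R^3$~\cite{BSTY}. The weighted algorithm breaks the covering condition into comparisons between two rectangles. It then uses biclique covers, in the way Chan~\cite{Chan} used them to find triangles in intersection graphs. Our lower bounds follow~\cite{CHY} in encoding edges as hypercubes and inequalities as points. The additional idea is that $O(M^2)$ points can enforce a linear inequality among three integers of magnitude $M$.

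\section{A Near-Linear Algorithm for Size-3 Set Cover for Rectangles in $\R^2$}\label{sec:rect}

The lemmas of this section hold in every dimension. A \emph{direction} is one of the vectors $\pm e_1,\ldots,\pm e_d$. For a point $p$ and a direction $u$, write $p[u]=\langle p,u\rangle$. For a set $S$, write $S[u]=\max_{p\in S}p[u]$, with $\emptyset[u]=-\infty$. A box $r$ contains $S$ iff $S[u]\le r[u]$ for all $u$. The points of the halfspace $H(r,u)=\{p: p[u]>r[u]\}$ lie \emph{beyond} $r$ in direction $u$. We say that $r$ \emph{reaches} $u$ if $r[u]\ge P[u]$.

A \emph{cover} is a triple $(r_1,r_2,r_3)$ of boxes of $R$, not necessarily distinct, whose union contains $P$. To \emph{guess} something means to try all possibilities. Every triple we report is verified, so wrong guesses do no harm.

The following data structure is that of~\cite{CHY}.

\begin{lemma}\label{lem:ds}
After $\OO(n)$ preprocessing, each of the following takes $\OO(1)$ time.
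\begin{enumerate}
\item[(a)] Compute $(P\cap W)[u]$, where $W$ is an intersection of $O(1)$ axis-parallel halfspaces and complements of boxes.
\item[(b)] Given a direction $u_0$ and numbers $\theta_u$ for all $u\ne u_0$, find a box $r\in R$ maximizing $r[u_0]$ subject to $r[u]\ge\theta_u$ for all $u\ne u_0$.
\item[(c)] Given two boxes of $R$, \emph{complete} them to a cover, if this is possible.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) consists of $O(1)$ orthogonal range maximum queries on $P$~\cite{dB}. Part (b) is one such query on the points $(r[u])_u\in\R^{2d}$. For (c), compute the bounding box of the uncovered points by (a), and look for a box containing it by (b).
\end{proof}

Fix a cover, and for $\{i,j,k\}=\{1,2,3\}$ let $Q_i=P\setminus(r_j\cup r_k)$. A \emph{threshold} for $(r_i,u)$ is a number $\theta$ with
\[ Q_i[u]\ \le\ \theta\ \le\ r_i[u].\]
For instance, $P[u]$ is a threshold whenever $r_i$ reaches $u$.

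\begin{lemma}\label{lem:exch}
Given one box $r_j$ of a cover, and thresholds for another box $r_i$ in all directions but one, we can find a cover in $\OO(1)$ time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ds}(b), with $u_0$ the missing direction. Since $r_i$ satisfies the constraints, the returned box $r$ has $r[u_0]\ge r_i[u_0]\ge Q_i[u_0]$. Hence $r\supseteq Q_i$, and the pair $r,r_j$ can be completed.
\end{proof}

\begin{lemma}\label{lem:disj}
If some cover contains two disjoint boxes, we can find a cover in $\OO(n)$ time.
\end{lemma}
\begin{proof}
Say that $r_2\cap H(r_2,u)=\emptyset$ and $r_3\subset H(r_2,u)$; such a direction $u$ exists when $r_2$ and $r_3$ are disjoint. Guess $r_1$ and $u$, and put $P_s=\{p\in P\setminus r_1: p[u]\le s\}$. By binary search with Lemma~\ref{lem:ds}, find the largest set of the form $P_s$ that is contained in a single box $r\in R$. For $s=r_2[u]$ we have $P_s\subseteq r_2$, so $r$ contains this $P_s$. All other points of $P\setminus r_1$ lie in $r_3$. Thus the pair $r_1,r$ can be completed.
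\end{proof}

It remains to treat boxes that intersect pairwise. For a box $r$ and a direction $u$, define the following set of $O(1)$ numbers:
\[ \Theta_u(r)\ =\ \{-\infty,\ -r[-u]\}\ \cup\ \{(P\cap H(r,v))[u]:\ v\text{ a direction}\}.\]
It can be computed in $\OO(1)$ time. It contains $(P\setminus r)[u]$, which is the largest member of the second set.

\begin{lemma}\label{lem:main}
Consider a cover whose boxes intersect pairwise, and let $\{i,j,k\}=\{1,2,3\}$. For each direction $u$, one of the following holds.
\begin{enumerate}
\item[(i)] The set $\Theta_u(r_j)\cup\Theta_u(r_k)$ contains a threshold for $(r_i,u)$.
\item[(ii)] There are directions $v,w$ such that $u,v,w$ lie on three different axes,
\[ Q_i[u]=(P\cap H(r_j,v)\cap H(r_k,w))[u],\]
$r_j[v]<\min\{r_i[v],r_k[v]\}$, and $r_k[w]<\min\{r_i[w],r_j[w]\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q_i=\emptyset$, then $-\infty$ is a threshold. Otherwise take $q\in Q_i$ with $q[u]=Q_i[u]$. The point $q$ lies beyond $r_j$ in some direction $v$ and beyond $r_k$ in some direction $w$. Choose $v=w$ if possible. Let $W=H(r_j,v)\cap H(r_k,w)$. Since $q\in P\cap W\subseteq Q_i$, we have $Q_i[u]=(P\cap W)[u]$. Since $r_j$ meets $r_k$, we have $v\ne-w$.
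\begin{itemize}
\item If $v=w$, then $W$ is one of the two halfspaces, so $Q_i[u]\in\Theta_u(r_j)\cup\Theta_u(r_k)$.
\item If $v=u$, then every $p\in H(r_k,w)$ with $p[u]\ge q[u]$ lies in $W$. So $Q_i[u]=(P\cap H(r_k,w))[u]\in\Theta_u(r_k)$.
\item If $v=-u$, then $q[u]<-r_j[-u]\le r_i[u]$, where the last inequality holds because $r_i$ meets $r_j$. So $-r_j[-u]$ is a threshold.
\end{itemize}
The cases $w=\pm u$ are symmetric. In the remaining case, $u,v,w$ lie on different axes. By our choice, $q$ is not beyond $r_k$ in direction $v$, and not beyond $r_j$ in direction $w$. Together with $q\in r_i$, this gives the inequalities in (ii).
\end{proof}

\begin{theorem}\label{thm:rect}
Given $n$ points and $n$ rectangles in $\R^2$, we can find three of the rectangles that cover the points, or report that there are none, in $\OO(n)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:disj}, we may assume that the rectangles of the cover intersect pairwise. Each of the four directions is reached by one of them. So some $r_i$ reaches two directions, and we know thresholds for these. Let $u$ be a third direction. The plane has only two axes, so Lemma~\ref{lem:main}(i) holds, and some $\Theta_u(r_j)$ with $j\ne i$ contains a threshold for $(r_i,u)$. Guess the directions, the rectangle $r_j$, and the threshold. There are $O(n)$ choices, and we apply Lemma~\ref{lem:exch} to each.
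\end{proof}

\section{An Optimal Algorithm for Rectilinear Discrete 3-Center in $\R^2$}

For congruent squares, we can avoid both the binary search and the range trees. Sort the points and the candidate centers by $x$ and by $y$, once. For a given $\rho$, merging these lists gives the ranks of all coordinates of points and sides of squares in $O(n)$ time. From then on we work only with ranks.

\begin{lemma}\label{lem:batch}
Let $S$ be a set of $O(n)$ points in the plane. Suppose that each of $O(n)$ queries asks for an extreme point of $S\cap H\cap H'$ in some direction, where $H,H'$ are axis-parallel halfplanes. Given the ranks of all coordinates, we can answer all queries in $O(n)$ time.
\end{lemma}
\begin{proof}
If the two boundaries are parallel, we have a range maximum query in an array. This takes $O(1)$ time after linear preprocessing~\cite{BF}. Otherwise, say that the query direction is normal to the boundary of $H$. If it points into $H$, find the extreme point of $S\cap H'$ and test whether it is in $H$. If it points out of $H$, we want the last point before the boundary of $H$ among those in $H'$. Group such queries by orientation, bucket-sort them by $H'$, and delete points from $S$ as $H'$ shrinks. Each query is then a predecessor search in a list under deletions. Interval union--find~\cite{GT} handles all of them in $O(n)$ time.
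\end{proof}

\begin{lemma}\label{lem:compl}
Given $O(n)$ pairs of squares and a direction $u$, we can decide in $O(n)$ total time which pairs can be completed by a square that reaches $u$.
\end{lemma}
\begin{proof}
The points missed by a pair form a union of 16 sets $P\cap H\cap H'$, so Lemma~\ref{lem:batch} yields their bounding box. Consider only the squares that reach $u$. Those that extend far enough in both directions perpendicular to $u$ are exactly those with centers in a certain strip. By Lemma~\ref{lem:batch}, we find the one among them that extends farthest in direction $-u$, and test it.
\end{proof}

\begin{theorem}\label{thm:opt}
The rectilinear discrete 3-center problem in $\R^2$ can be solved in $O(n\log n)$ deterministic time.
\end{theorem}
\begin{proof}
We first show how to test a given $\rho$ in $O(n)$ time. Consider a cover, and order its centers $(x_i,y_i)$ by $x$ and by $y$. One square is the middle one in neither order. After guessing a reflection of the axes, we may assume that
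\[ x_1\le x_2\le x_3\qquad\text{and}\qquad y_1\le y_2,y_3.\]
Let $L(r)$ and $B(r)$ be the sets of points of $P$ strictly to the left of $r$ and strictly below $r$. No point of $r_1$ lies above or to the right of $r_2$ or $r_3$. Hence
\begin{equation}\label{eq:Q}
L(r_2)\ \subseteq\ Q_1\ \subseteq\ L(r_j)\cup B(r_j)\qquad (j=2,3).
\end{equation}

The square $r_1$ reaches both $-e_1$ and $-e_2$. Among all squares that do so, keep those with maximal top-right corners. Call this list the \emph{staircase}, and order it so that right sides increase and top sides decrease. Some square $s$ of the staircase contains $P\cap r_1$, and hence $Q_1$. If $Q_1[e_1]\le\theta\le\rgt(s)$, then the first square $s(\theta)$ of the staircase with right side at least $\theta$ also contains $Q_1$.

\begin{itemize}
\item {\sc Case I:} $y_2\le y_3$.

Here $B(r_2)\subseteq Q_1$, so $Q_1=L(r_2)\cup B(r_2)$ by (\ref{eq:Q}). Guess $r_2$ and compute $\theta=Q_1[e_1]$. The pair $r_2,s(\theta)$ is completed by $r_3$, which reaches $e_1$.

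\item {\sc Case II:} $y_2>y_3$ and $\rgt(s)\ge\lft(r_3)$.

Here $B(r_3)\subseteq Q_1$. By (\ref{eq:Q}), the number $\theta=\max\{\lft(r_3),B(r_3)[e_1]\}$ lies between $Q_1[e_1]$ and $\rgt(s)$. Guess $r_3$ and compute $\theta$. The pair $r_3,s(\theta)$ is completed by $r_2$, which reaches $e_2$.

\item {\sc Case III:} $y_2>y_3$ and $\rgt(s)<\lft(r_3)$.

For a square $s'$ of the staircase, let
\[ \nu(s')=\min\{y:\ (x,y)\in P,\ x\le\rgt(s'),\ y>\tp(s')\},\]
with $\min\emptyset=\infty$. Guess $r_2$, and call $s'$ \emph{admissible} if $\nu(s')\ge\bt(r_2)$ and $\tp(s')\ge L(r_2)[e_2]$. Both $\nu$ and $\tp$ are nonincreasing along the staircase, so the admissible squares form a prefix.

The square $s$ is admissible. Indeed, a point in the definition of $\nu(s)$ lies in neither $Q_1$ nor $r_3$, so it lies in $r_2$. Also $L(r_2)\subseteq Q_1\subseteq s$.

Let $s'$ be the last admissible square, and let $(x,y)\in Q_1$. Then $x\le\rgt(s)\le\rgt(s')$. If $(x,y)\in L(r_2)$, then $y\le\tp(s')$ by admissibility. If $(x,y)\in B(r_2)$, then $y<\nu(s')$, which again forces $y\le\tp(s')$. By (\ref{eq:Q}), we get $Q_1\subseteq s'$. So the pair $r_2,s'$ is completed by $r_3$, which reaches $e_1$.
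\end{itemize}

The staircase is built by a scan. The extents of $L(\cdot)$ and $B(\cdot)$ and the values $\nu(\cdot)$ come from Lemma~\ref{lem:batch}. The searches along the staircase are searches in monotone sequences of ranks, and can be tabulated in $O(n)$ time. We thus obtain $O(n)$ pairs in $O(n)$ time, and test them by Lemma~\ref{lem:compl}.

The optimal $\rho$ is the difference between a coordinate of a point and a coordinate of a center. It is therefore an entry of one of four implicit $n\times n$ matrices with sorted rows and columns. An entry of any given rank in such a matrix can be selected in $O(n)$ time~\cite{FJ}. Binary search on the rank in each matrix uses $O(\log n)$ selections and tests.
\end{proof}

\section{Weighted Size-3 Set Cover for Rectangles in $\R^2$}

In this section the three rectangles are required to be distinct. To allow fewer than three, add dummy rectangles of weight zero that cover nothing.

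A \emph{comparison} is a condition $f(r_i)\le f'(r_j)$ or $f(r_i)<f'(r_j)$, where $i\ne j$ and $f,f'$ are tabulated functions on $R$.

\begin{lemma}\label{lem:dnf}
In $\R^2$, the condition $P\subseteq r_1\cup r_2\cup r_3$ is a disjunction of $\OO(1)$ conjunctions of $O(1)$ comparisons each. The tables can be built in $\OO(n)$ time.
\end{lemma}
\begin{proof}
The rectangles cover $P$ iff, for each of the 64 triples of directions $(u_1,u_2,u_3)$,
\begin{equation}\label{eq:triple}
P\cap H(r_1,u_1)\cap H(r_2,u_2)\cap H(r_3,u_3)=\emptyset.
\end{equation}
It suffices to express (\ref{eq:triple}) with $O(\log n)$ conjunctions and then multiply out. Two of the directions share an axis; say $u_1=\pm u_2$.

If $u_1=u_2$, the first two halfplanes are nested. So (\ref{eq:triple}) holds iff $(P\cap H(r_i,u_i))[u_3]\le r_3[u_3]$ for $i=1$ or for $i=2$.

If $u_1=-u_2$, number the points $1,\ldots,n$ in order along $u_1$. The points in the first two halfplanes form an interval $[a,b]$, where $a$ depends only on $r_1$ and $b$ only on $r_2$. If $a>b$, then (\ref{eq:triple}) holds. Otherwise, take the largest $\ell$ such that $[a,b]$ contains a multiple of $2^\ell$. This multiple is unique, so the numbers $a_\ell=2^\ell\lceil a/2^\ell\rceil$ and $b_\ell=2^\ell\lfloor b/2^\ell\rfloor$ are equal. Let $\mu(I)$ be the maximum of $p[u_3]$ over the points numbered in $I$. Then (\ref{eq:triple}) holds iff $a>b$ or, for some $0\le\ell\le\log_2 n$,
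\[ a_\ell=b_\ell,\qquad \mu([a,a_\ell])\le r_3[u_3],\qquad \mu([b_\ell,b])\le r_3[u_3].\]
For fixed $\ell$, these are four comparisons. Each table entry is one range maximum query.
\end{proof}

\begin{theorem}\label{thm:wt}
Weighted size-3 set cover for $n$ points and $n$ rectangles in $\R^2$ reduces in $\OO(n)$ time to finding a minimum-weight triangle in a graph with $\OO(n)$ edges. Every edge weight is the weight of a rectangle.
\end{theorem}
\begin{proof}
Fix one conjunction from Lemma~\ref{lem:dnf}. Add two comparisons stating that the indices of $r_1,r_2,r_3$ in $R$ increase.

Consider a comparison between $f(r_i)$ and $f'(r_j)$. Sort the $2n$ table entries, breaking ties so that the comparison holds iff $f(r_i)$ comes before $f'(r_j)$. Build a balanced binary tree over this order. The comparison holds iff some node has $f(r_i)$ in its left subtree and $f'(r_j)$ in its right subtree. Each entry is in $O(\log n)$ such subtrees. Now form tuples of nodes, one for each comparison between $r_i$ and $r_j$. This assigns to every $r\in R$ two sets $\Lambda_{ij}(r)$ and $\Lambda_{ji}(r)$ of $\OO(1)$ \emph{labels}. All comparisons between $r_i$ and $r_j$ hold iff $\Lambda_{ij}(r_i)\cap\Lambda_{ji}(r_j)\ne\emptyset$.

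Build a tripartite graph whose three parts are the labels for the pairs $\{1,2\}$, $\{2,3\}$, and $\{1,3\}$. For each $r\in R$ and each $\{i,j,k\}=\{1,2,3\}$, join every label in $\Lambda_{ij}(r)$ to every label in $\Lambda_{ik}(r)$ by an edge with the weight of $r$. A triangle yields a triple of rectangles of the same weight that satisfies the conjunction, and every such triple yields a triangle. Keep only the lightest of any parallel edges, and take the disjoint union over all conjunctions.
\end{proof}

In the other direction, Chan, He, and Yu~\cite{CHY} reduce minimum-weight triangle with $m$ edges to weighted size-3 set cover with $O(m)$ points and unit squares. The triangle problem and the two covering problems therefore have the same complexity up to polylogarithmic factors.

\begin{corollary}
Weighted size-3 set cover for rectangles in $\R^2$ can be solved in $\OO(n^{3/2})$ time. For integer weights of absolute value $n^{O(1)}$, it can be solved in $O(n^{1.49994})$ time.
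\end{corollary}
\begin{proof}
All triangles of a graph with $m$ edges can be listed in $O(m^{3/2})$ time~\cite{IR}. For the second bound, we split by degree as in~\cite{AYZ}. The triangles with a vertex of degree at most $\Delta$ can be listed in $O(m\Delta)$ time. The others lie among $N\le 2m/\Delta$ vertices, and the lightest is found by one $(\min,+)$-product of $N\times N$ matrices. For polynomially bounded integers, this product takes $O(N^{2.9995})$ deterministic time~\cite{AV}. With $\Delta=m^{1.9995/3.9995}$, the total is $O(m^{1.499938})$.
\end{proof}

\section{Subquadratic Algorithms in $\R^3$ and $\R^4$}

Now $R$ is a set of $n$ congruent hypercubes, which we simply call cubes. We solve size-3 set cover. Binary search as in Theorem~\ref{thm:opt} then solves discrete 3-center with one more logarithmic factor.

\subsection{Common tools}

Fix a cover. By Lemma~\ref{lem:disj}, we may assume that its cubes intersect pairwise. On each axis, order the three cubes by their centers as \emph{low}, \emph{middle}, and \emph{high}, breaking ties arbitrarily. In the positive direction of the axis, the low cube is \emph{first} and the high cube is \emph{last}. In the negative direction it is the other way around. The last cube in direction $u$ reaches $u$, so $P[u]$ is a threshold for it.

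Let $g$ be a parameter. For each direction $u$, sort the values $r[u]$ for $r\in R$, and mark every $\lceil n/g\rceil$-th one, starting with the smallest. Let $\fl{r[u]}{g}$ be the largest marked value not exceeding $r[u]$. A number $\theta$ is \emph{$g$-close} to $(r,u)$ if
\[ \fl{r[u]}{g}<\theta\le r[u].\]
For given $\theta$ and $u$, this holds for $O(n/g)$ cubes, and they are consecutive in the sorted order.

Both algorithms start with the same step. For all $r\in R$, all directions $u$, all $\theta\in\Theta_u(r)$, and all $r'\in R$ such that $\theta$ is $g$-close to $(r',u)$, try to complete the pair $r,r'$. This takes $\OO(n^2/g)$ time. If no cover is found, then our fixed cover has the following property:
\begin{itemize}
\item[($*$)] If $j\ne i$ and $\Theta_u(r_j)$ contains a threshold for $(r_i,u)$, then $\fl{r_i[u]}{g}$ is also a threshold for $(r_i,u)$.
\end{itemize}

\begin{lemma}\label{lem:mid}
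Assume $(*)$, and let $r_i$ be the middle cube on some axis. Thresholds for $r_i$ in both directions of this axis can be guessed in either of two ways:
\begin{enumerate}
\item[(a)] from $O(g)$ choices, with no other information;
\item[(b)] from $O(\log n)$ choices, once a particular one of the other two cubes is known. We call this cube the \emph{parent} of $r_i$ on the axis.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be the positive direction, and let $r^-$ and $r^+$ be the low and the high cube. Then $\theta^+=(P\setminus r^+)[u]$ is a threshold for $(r_i,u)$. Indeed, $Q_i\subseteq P\setminus r^+\subseteq r_i\cup r^-$ and $r^-[u]\le r_i[u]$. Likewise, $\theta^-=(P\setminus r^-)[-u]$ is a threshold for $(r_i,-u)$.

(a) By $(*)$, both $\fl{r_i[u]}{g}$ and $\fl{r_i[-u]}{g}$ are thresholds. As $r$ runs through $R$ in order of centers, the pair $(\fl{r[u]}{g},\fl{r[-u]}{g})$ changes $O(g)$ times.

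(b) Number the cubes of $R$ in this order, and let $s$ be the number of $r_i$. Let $a$ be the first number of a cube $r$ with $r[u]\ge\theta^+$. Let $b$ be the last number of a cube $r$ with $r[-u]\ge\theta^-$. Then $a\le s\le b$.

Suppose that $s-a\le b-s$. The smallest $\ell\ge0$ with $2^\ell-1\ge s-a$ satisfies $2^\ell-1\le2(s-a)$. So the cube $r'$ with number $a+2^\ell-1$ lies between positions $s$ and $b$. Hence $\theta^-\le r'[-u]\le r_i[-u]$, and $r'[-u]$ is a threshold for $(r_i,-u)$. Both $\theta^+$ and $r'$ are determined by $r^+$ and $\ell$, so $r^+$ serves as the parent. If $s-a>b-s$, then $r^-$ does, by symmetry.
\end{proof}

For directions $u,v,w$, call a triple $(\alpha,\beta,\gamma)$ \emph{empty} if no $p\in P$ has $p[u]>\alpha$, $p[v]>\beta$, and $p[w]>\gamma$. Note that $(r_1[u],r_2[v],r_3[w])$ is empty for every cover. The next fact is well known (cf.~\cite{BSTY}).

\begin{lemma}\label{lem:gen}
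In $O(n\log n)$ time, we can compute a set $G_{uvw}$ of $O(n)$ empty triples over $\R\cup\{-\infty\}$ such that every empty triple is coordinatewise at least one of them.
\end{lemma}
\begin{proof}
Insert the points in decreasing order of $p[w]$. Maintain, in a search tree, the minimal pairs $(\alpha,\beta)$ such that no inserted point has $p[u]>\alpha$ and $p[v]>\beta$. Each insertion creates at most two pairs. When $p$ destroys a pair $(\alpha,\beta)$, output $(\alpha,\beta,p[w])$. Output the surviving pairs with third coordinate $-\infty$. All these triples are empty.

Given an empty triple $(\alpha,\beta,\gamma)$, consider the moment at which exactly the points with $p[w]>\gamma$ have been inserted. Some current pair is at most $(\alpha,\beta)$, and it is later output with third coordinate at most $\gamma$.
\end{proof}

\subsection{Three dimensions}

\begin{theorem}\label{thm:3d}
Size-3 set cover for unit cubes and rectilinear discrete 3-center in $\R^3$ can be solved in $\OO(n^{3/2})$ time.
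\end{theorem}
\begin{proof}
Run the first step and assume $(*)$. In each case below, we guess one cube of the cover and at least five thresholds for another, and apply Lemma~\ref{lem:exch}.

\begin{itemize}
\item {\sc Case I:} Some cube $r_i$ is the middle one on at least two axes.

If there are exactly two such axes, guess the parent on one of them. Use Lemma~\ref{lem:mid}(b) for that axis and Lemma~\ref{lem:mid}(a) for the other. On the third axis, $r_i$ is last in one direction, which gives a fifth threshold. If there are three such axes, two of them have the same parent. Guess it, and use Lemma~\ref{lem:mid}(a) for the third axis. Either way there are $\OO(ng)$ choices.
\end{itemize}

Otherwise each cube is the middle one on exactly one axis. Take indices modulo 3. After permuting and reflecting the axes, the low, middle, and high cubes on axis $i$ are $r_i$, $r_{i+2}$, and $r_{i+1}$. Thus $r_i$ is first in the directions $e_i$ and $-e_{i-1}$, and last in their opposites. Its parent on axis $i+1$ supplies two more thresholds. So it suffices to know, for a single $i$, the parent of $r_i$ and a threshold for $(r_i,e_i)$.

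\begin{itemize}
\item {\sc Case II:} For some $i$, the number $\fl{r_i[e_i]}{g}$ is a threshold for $(r_i,e_i)$.

Guess this number and the parent of $r_i$. There are $\OO(ng)$ choices.

\item {\sc Case III:} $Q_i[e_i]>\fl{r_i[e_i]}{g}$ for all $i$.

Apply Lemma~\ref{lem:main} to $r_i$ and $u=e_i$, with $j=i+1$ and $k=i+2$. By $(*)$, alternative (ii) holds. There $r_{i+1}$ is first in direction $v$, so $v\in\{e_{i+1},-e_i\}$. Similarly $w\in\{e_{i+2},-e_{i+1}\}$. The three axes are different, so $v=e_{i+1}$ and $w=e_{i+2}$. Hence, for every $i$,
\[ Q_i[e_i]=\max\{p[e_i]:\ p\in P,\ p[e_j]>r_j[e_j]\text{ for both }j\ne i\}.\]
Take $(t_1,t_2,t_3)\in G_{e_1e_2e_3}$ with $t_i\le r_i[e_i]$ for all $i$. Since this triple is empty,
\[ \fl{r_i[e_i]}{g}\ <\ Q_i[e_i]\ \le\ t_i\ \le\ r_i[e_i]\qquad(i=1,2,3).\]
So each $t_i$ is both a threshold for $(r_i,e_i)$ and $g$-close to it. Guess the triple, which gives a threshold for $(r_1,e_1)$. Then guess the parent $r_j$ of $r_1$, among the $O(n/g)$ cubes to which $t_j$ is $g$-close. There are $\OO(n^2/g)$ choices.
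\end{itemize}

The total time is $\OO(n^2/g+ng)$, which is $\OO(n^{3/2})$ for $g=\sqrt n$.
\end{proof}

\subsection{Four dimensions}

\begin{theorem}\label{thm:4d}
Size-3 set cover for unit hypercubes and rectilinear discrete 3-center in $\R^4$ can be solved in $\OO(n^{7/4})$ time.
\end{theorem}
\begin{proof}
Run the first step with $g=n^{1/4}$ and assume $(*)$. There are four axes, so some cube, say $r_1$, is the middle one on at least two. We need seven thresholds for $r_1$, and one of the other two cubes.

Suppose that $r_1$ is the middle cube on three or four axes. Guess the parent on one of them, and use Lemma~\ref{lem:mid}(a) on the others. On the remaining axis, if there is one, $r_1$ is last in one direction. There are $\OO(ng^3)$ choices.

Now suppose that $r_1$ is the middle cube on exactly two axes. It is last in two directions. Let $u$ be one of the two directions in which it is first, and apply Lemma~\ref{lem:main} with $(i,j,k)=(1,2,3)$. If (i) holds, guess the cube that supplies the threshold, and use Lemma~\ref{lem:mid}(a) twice. This gives $\OO(ng^2)$ choices.

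If (ii) holds, take $(t_1,t_2,t_3)\in G_{uvw}$ that is at most $(r_1[u],r_2[v],r_3[w])$. As before, $t_1$ is a threshold for $(r_1,u)$. Guess the number $\kappa\in\{0,1,2\}$ of axes on which the parent of $r_1$ is $r_2$, and set $h=\sqrt n\,g^{\kappa-1}$.

\begin{itemize}
\item {\sc Case I:} $t_3$ is $h$-close to $(r_3,w)$.

Guess the triple and then $r_3$, from $O(n^2/h)$ choices. Use Lemma~\ref{lem:mid}(b) on the axes with parent $r_3$, and Lemma~\ref{lem:mid}(a) on the $\kappa$ others. There are $\OO(n^2g^\kappa/h)=\OO(n^{3/2}g)$ choices in all.

\item {\sc Case II:} $t_3\le\gamma$, where $\gamma=\fl{r_3[w]}{h}$.

Guess $r_2$ and $\gamma$, and compute
\[ \theta=\max\{p[u]:\ p\in P,\ p[v]>r_2[v],\ p[w]>\gamma\}.\]
We have $Q_1[u]\le\theta$ because $\gamma\le r_3[w]$, and $\theta\le t_1$ because $(t_1,t_2,t_3)$ is empty. So $\theta$ is a threshold for $(r_1,u)$. Use Lemma~\ref{lem:mid}(b) on the axes with parent $r_2$, and Lemma~\ref{lem:mid}(a) on the $2-\kappa$ others. There are $\OO(nhg^{2-\kappa})=\OO(n^{3/2}g)$ choices in all.
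\end{itemize}

The total time is $\OO(n^2/g+ng^3+n^{3/2}g)=\OO(n^{7/4})$.
\end{proof}

\section{Lower Bounds for Rectilinear Discrete 3-Center}

All reductions in this section produce a single point set, and ask whether its optimal value of $\rho$ is at most 10. They therefore apply to size-3 set cover for unit hypercubes as well. A lower bound in $\R^d$ extends to higher dimensions by padding with zeros.

\subsection{A general construction}

There will be three \emph{types} of cubes. Type $i$ has a nominal center $o_i$, and on each axis the coordinates of $o_1,o_2,o_3$ are $-8,0,8$ in some order. We require each $o_i$ to have at least two nonzero coordinates. Type $i$ \emph{precedes} type $j$ in direction $u$ if $o_i[u]<o_j[u]$.

A \emph{link} consists of a set $S$ of two or three types and directions $u_i$ ($i\in S$) on different axes, such that:
\begin{itemize}
\item each $i\in S$ precedes all other types of $S$ in direction $u_i$;
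\item a type outside $S$, if there is one, precedes some $i\in S$ in direction $u_i$.
\end{itemize}
A \emph{prohibition} is a link together with numbers $t_i$ ($i\in S$). Vectors $\xi_1,\xi_2,\xi_3\in\R^d$ \emph{violate} it if $\xi_i[u_i]<t_i$ for all $i\in S$.

\begin{lemma}\label{lem:gadget}
Given finite sets $X_1,X_2,X_3\subset\R^d$ and a list of prohibitions, we can construct in linear time a point set with the following property. Its rectilinear discrete 3-center value is at most $10$ iff some $(\xi_1,\xi_2,\xi_3)\in X_1\times X_2\times X_3$ violates no prohibition.
\end{lemma}
\begin{proof}
Scale all vectors and all numbers $t_i$ by a common positive factor, so that every entry lies in $[-1,1]$.

\paragraph{The reduction.}
Create three kinds of points.
\begin{enumerate}
\item For each $\xi\in X_i$, create the \emph{type-$i$ center} $o_i+\xi$.
\item For each prohibition, create the point $p$ with $p[u_i]=o_i[u_i]+10+t_i$ for $i\in S$, and with zeros on all other axes.
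\item For each $i$, create two \emph{guards}. The first is $z_i=\frac{17}{8}o_i$. The second, $z_i'$, agrees with $z_i$ in one nonzero coordinate and is zero elsewhere.
\end{enumerate}

\paragraph{Correctness.}
The cube of side 20 around any type-$i$ center contains $z_i$, $z_i'$, and all type-$i$ centers.

Consider the point $p$ of a prohibition, and a cube $r$ around a center $o_j+\xi$. If $j\notin S$, then $j$ precedes some $i\in S$ in direction $u_i$, and $p$ is beyond $r$ in that direction. Suppose that $j\in S$. Then $p$ is not beyond $r$ in the directions $u_i$ with $i\ne j$, since $i$ precedes $j$ there. In any direction $v$ outside the link, $p[v]\le0<r[v]$. So $p\notin r$ iff $\xi[u_j]<t_j$. Thus three centers, one of each type, cover everything iff they violate no prohibition.

It remains to show that every solution has one center of each type. Call $u$ a \emph{home} direction of type $i$ if $o_i[u]=8$. A center $c$ whose cube covers $z_i$ has $c[u]\ge7$ in all home directions of $i$, and there are at least two of these. This excludes $z_i'$, and the centers and guards of the other types. It also excludes prohibition points. Such a point has $p[u]\ge7$ only when $S=\{j,k\}$, $u=u_j$, and $o_j[u]=0$; in that case $u$ is a home direction of $k$. So it qualifies in at most one home direction per type.

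Hence the three centers can be numbered so that the $i$-th is either $z_i$ or a type-$i$ center. Only the $i$-th can cover $z_i'$, because this requires $c[u]\ge7$ in a home direction of $i$. As $z_i$ and $z_i'$ are at distance 17, the $i$-th center is not $z_i$.
\end{proof}

Suppose that the vectors are integral. Then a link can enforce the inequality $\sum_{i\in S}\xi_i[u_i]\ge0$, as follows.
\begin{itemize}
\item If $S=\{i,j\}$, use the prohibition $(t_i,t_j)=(\alpha+\frac12,-\alpha)$ for every value $\alpha$ that $\xi_i[u_i]$ takes. These are at most $|X_i|$ prohibitions.
\item If $S=\{1,2,3\}$ and the values lie in $[-M,M]$, use the prohibition $(\alpha+\frac12,\beta+\frac12,-\alpha-\beta)$ for all integers $\alpha,\beta\in[-M,M]$. These are $O(M^2)$ prohibitions.
\end{itemize}
In the second case, we can also \emph{exclude} any chosen zero-sum triples $(\alpha,\beta,-\alpha-\beta)$, by adding $\frac12$ to the last number of the corresponding prohibition. This affects no other triple with nonnegative sum.

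We place the types on the axes $1,\ldots,5$ in the following orders, from low to high:
\[ (1,3,2),\qquad(2,1,3),\qquad(3,2,1),\qquad(2,1,3),\qquad(1,2,3).\]
In $\R^9$, we instead repeat the first three orders three times. The following are then links. Each is written as $(u_1,u_2,u_3)$, with $*$ for a type outside $S$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
d&\text{three types}&\text{two types}\\\hline
3&(e_1,e_2,e_3)&(-e_2,-e_1,*),\ (*,-e_3,-e_2),\ (-e_3,*,-e_1)\\
4&(e_1,e_4,e_3),\ (-e_3,-e_1,-e_2)&(-e_4,e_2,*),\ (*,-e_3,e_1),\ (e_2,*,-e_4)\\
5&(e_1,e_4,e_3),\ (-e_3,-e_1,-e_2),\ (e_5,e_2,-e_4)&\\
9&(e_{s+1},e_{s+2},e_{s+3}),\ (-e_{s+3},-e_{s+1},-e_{s+2})&\\
&\quad\text{for }s=0,3,6&
\end{array}
\]
Within a row, no type uses an axis twice. We may therefore prescribe the values on different links independently. In summary, given three lists of objects, each link can impose one inequality of the form ``a sum of integers, one from each participating object, is nonnegative''. The instance has size linear in the lists, plus $O(M^2)$, where $M$ bounds the integers on the three-type links.

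\subsection{Two dimensions}

A bound of the following kind is to be expected from the case of two centers~\cite{BS}. We include a proof for completeness.

\begin{theorem}\label{thm:lb2}
Rectilinear discrete 3-center in $\R^2$ requires $\Omega(n\log n)$ time in the algebraic computation tree model.
\end{theorem}
\begin{proof}
Use the construction of Lemma~\ref{lem:gadget} with only two types, $o_1=(-8,-8)$ and $o_2=(8,8)$. Add a distant point, which uses up the third center. The proof of the lemma is unchanged.

Given $b_1,\ldots,b_n\in[0,4n]$, let $X_1=\{(a,-a):a=0,4,\ldots,4n\}$ and $X_2=\{(-b_j,b_j):1\le j\le n\}$. For every odd $t\in[0,4n]$, put the prohibition $(t,-t)$ on the link $(e_1,-e_2)$, and $(-t,t)$ on the link $(e_2,-e_1)$. These forbid $a<t<b_j$ and $b_j<t<a$. So the answer is no iff every $b_j$ lies in one of the $n$ intervals $(4i+1,4i+3)$. This set of inputs has $n^n$ connected components, and Ben-Or's theorem~\cite{BO} gives the bound.
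\end{proof}

\subsection{Three dimensions}

\begin{theorem}\label{thm:lb3}
Suppose that rectilinear discrete 3-center in $\R^3$ can be solved in $O(n^c)$ time, where $c\ge1$. Then triangles can be detected in graphs with $N$ vertices in $O(N^{2c})$ time. If $c<6/5$, they can also be detected in graphs with $m$ edges in $O(m^{4/3-\varepsilon})$ time, for some $\varepsilon>0$.
\end{theorem}
\begin{proof}
Consider tripartite graphs $G_0,G_1,\ldots$ with $E$ edges in total, in which every part is labeled by $\{0,\ldots,K-1\}$. We decide whether any of them has a triangle, using one instance of size $O(E+K^2)$.

\paragraph{The reduction.}
An object of type $i$ is an edge of some $G_{\ell_i}$, from a vertex $a_i$ in part $i$ to a vertex $b_i$ in part $i+1$. Use the four links in $\R^3$ to impose
\[ (\ell_{i+1}K+a_{i+1})-(\ell_iK+b_i)\ge0\quad(i=1,2,3),\qquad\qquad \sum_{i=1}^3(b_i-a_i)\ge0.\]
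The integers in the last inequality have magnitude less than $K$.

\paragraph{Correctness.}
The four left-hand sides add up to zero. So the inequalities hold iff all are tight. This means that $\ell_1=\ell_2=\ell_3$ and $b_i=a_{i+1}$ for all $i$, that is, the three edges form a triangle.

For the first claim, take a single graph whose parts are three copies of the vertex set. The instance has size $O(N^2)$.

For the second claim, let $\eta>0$ be small. Check the vertices of degree at most $m^{1/3-\eta}$ directly, in $O(m^{4/3-\eta})$ time. Split the $O(m^{2/3+\eta})$ other vertices into $O(m^{1/9+\eta})$ blocks of size at most $K=\lceil m^{5/9}\rceil$. Form one tripartite graph for each ordered triple of blocks. Every edge occurs $O(m^{1/9+\eta})$ times, so the instance has size $O(m^{10/9+\eta})$. If $c<6/5$, then $c(10/9+\eta)<4/3$ for small enough $\eta$.
\end{proof}

\subsection{Four and more dimensions}

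\begin{theorem}\label{thm:lb45}
Let $c\ge1$. An $O(n^c)$-time algorithm for rectilinear discrete 3-center in $\R^4$ solves Small 3SUM in $O(n^{c+1/4})$ time. Such an algorithm in $\R^5$ solves Small 3SUM in $O(n^c)$ time.
\end{theorem}
\begin{proof}
Let $A,B,C\subseteq\{0,\ldots,n-1\}$, and assume that $n=L^4$.

\paragraph{The reduction to $\R^4$.}
Identify each element of $A$ and $B$ with its digit vector $(x_1,x_2,x_3)$, where the element equals $x_1L^2+x_2L+x_3$, with $0\le x_1<L^2$ and $0\le x_2,x_3<L$. Let $C'$ be the set of integer vectors $z\in[0,2L^2)\times[0,2L)^2$ with $z_1L^2+z_2L+z_3\in C$. We must decide whether $x+y\in C'$ for some $x\in A$ and $y\in B$.

As in the standard reduction from convolution to matrix products (cf.~\cite{Bre}), we guess one digit of the sum, namely $t=x_3+y_3$. There are $2L=2n^{1/4}$ choices. The objects of types 1 and 2 are the vectors $x\in A$ and $y\in B$. The objects of type 3 are the $O(n)$ integer triples $(z_1,a,b)$ with $0\le a,b<L$ and $(z_1,a+b,t)\in C'$. Put
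\[ \sigma_1=x_3+y_3-t,\qquad\sigma_2=y_2-b,\qquad\sigma_3=a-x_2,\qquad\tau=x_1+y_1-z_1,\]
and $\sigma=\sigma_1+\sigma_2+\sigma_3$. The three two-type links impose $\sigma_1,\sigma_2,\sigma_3\ge0$. The two three-type links impose $\tau-\sigma\ge0$ and $-\tau-\sigma\ge0$. All integers have magnitude $O(L^2)$, so the instance has size $O(n)$.

\paragraph{Correctness.}
The last two inequalities imply $\sigma\le0$. So all five hold iff $\sigma_1=\sigma_2=\sigma_3=\tau=0$. Such a triple of objects exists iff some $x+y\in C'$ has last digit $t$.

\paragraph{The reduction to $\R^5$.}
Use two digits in base $L^2$ instead, and define $C'\subseteq[0,2L^2)^2$ in the same way. The objects are $x\in A$, $y\in B$, and $z\in C'$. With $(\tau_1,\tau_2)=x+y-z$, the three links impose $\tau_1\ge0$, $\tau_2\ge0$, and $-\tau_1-\tau_2\ge0$. These hold iff $x+y=z$, and the instance has size $O(n)$.
\end{proof}

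\begin{theorem}\label{thm:lb9}
Let $c\ge1$. An $O(n^c)$-time algorithm for rectilinear discrete 3-center in $\R^9$ detects an 8-clique in a graph with $N$ vertices in $O(N^{4c})$ time.
\end{theorem}
\begin{proof}
Let the vertex set be $\{0,\ldots,N-1\}$, and let $K=2N$.

\paragraph{The reduction.}
The objects of types 1 and 2 are the ordered 4-cliques $x$ and $y$. The objects of type 3 are all $z\in\{0,\ldots,2N-2\}^4$. Consider the following six linear forms in $\tau\in\mathbb{Z}^4$, one for each pair of coordinates:
\[ K\tau_1+\tau_2,\quad -K\tau_1+\tau_3,\quad K\tau_1+\tau_4,\quad -K\tau_2-\tau_3,\quad K\tau_2-\tau_4,\quad K\tau_3+\tau_4.\]
For each form $\lambda$, use one link to impose $\lambda(x)+\lambda(y)-\lambda(z)\ge0$. If $\lambda$ involves coordinates $i$ and $j$, then $\lambda(x)$ and $\lambda(y)$ determine $x_i,x_j,y_i,y_j$. Exclude the corresponding zero-sum triple unless both $x_i$ and $x_j$ are adjacent to both $y_i$ and $y_j$. The integers have magnitude $O(N^2)$, so the instance has size $O(N^4)$.

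\paragraph{Correctness.}
Let $\tau=x+y-z$, so that $|\tau_i|<K$. Suppose that all six forms are nonnegative at $\tau$. The first two give $\tau_1=0$. The first three then give $\tau_2,\tau_3,\tau_4\ge0$. The fourth gives $\tau_2=\tau_3=0$, and the fifth gives $\tau_4=0$. So the inequalities hold iff $z=x+y$, and then all six sums are zero. In that case, no excluded triple occurs iff every $x_i$ is adjacent to every $y_j$.
\end{proof}

\section{Additional Remarks}

Our reductions are combinatorial, so Theorems~\ref{thm:lb3}--\ref{thm:lb9} give the lower bounds in Table~\ref{t2}. The assumption on Small 3SUM alone implies all the combinatorial bounds there. To see this for $d=3$, write the numbers with two digits in base $\sqrt n$ and guess $t=x_2+y_2$. The remaining task is to find a triangle on the three variables $x_1,x_2,y_1$, each of which has $\sqrt n$ values. An $O(n^c)$-time algorithm in $\R^3$ thus solves Small 3SUM in $O(n^{c+1/2})$ time.

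The polylogarithmic factor in Theorem~\ref{thm:wt} is large, because we multiply out 64 conditions without exploiting their redundancy. We have not tried to reduce it.

\section{Conclusions}

In the plane, rectilinear discrete 3-center has complexity $\Theta(n\log n)$. Size-3 set cover for rectangles takes near-linear time without weights, and is equivalent to sparse minimum-weight triangle with weights. In dimensions 3, 4, and 5 onward, the exponents $3/2$, $7/4$, and $2$ are the best possible for combinatorial algorithms under the stated assumptions. We have not determined the complexity for arbitrary algorithms in any dimension above two. In particular, we leave the following questions open.

\begin{itemize}
\item Can algebraic methods, such as those of~\cite{AV,CIMY1,Fis}, give a truly subquadratic algorithm in every fixed dimension?
\item Can the lower bound in $\R^3$ under the Sparse Triangle Hypothesis be raised from $n^{6/5-\delta}$ to $n^{4/3-\delta}$?
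\item Can the combinatorial lower bounds in dimensions 4 to 8 be derived from the Combinatorial Clique Hypothesis?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{AV} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17, 1997.
\bibitem{BO} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. STOC}, 1983.
\bibitem{BF} M. A. Bender and M. Farach-Colton. The LCA problem revisited. In \emph{Proc. LATIN}, 2000.
\bibitem{dB} M. de Berg, O. Cheong, M. van Kreveld, and M. Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.
\bibitem{BS} S. Bespamyatnikh and M. Segal. Rectilinear static and dynamic discrete 2-center problems. In \emph{Proc. WADS}, 1999.
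\bibitem{BSTY} J.-D. Boissonnat, M. Sharir, B. Tagansky, and M. Yvinec. Voronoi diagrams in higher dimensions under certain polyhedral distance functions. \emph{Discrete Comput. Geom.} 19, 1998.
\bibitem{Bre} D. Bremner, T. M. Chan, E. D. Demaine, J. Erickson, F. Hurtado, J. Iacono, S. Langerman, M. P\u{a}tra\c{s}cu, and P. Taslakian. Necklaces, convolutions, and $X+Y$. \emph{Algorithmica} 69, 2014.
\bibitem{Cab} S. Cabello, P. Giannopoulos, C. Knauer, D. Marx, and G. Rote. Geometric clustering: fixed-parameter tractability and lower bounds with respect to the dimension. \emph{ACM Trans. Algorithms} 7, 2011.
\bibitem{Chan} T. M. Chan. Finding triangles and other small subgraphs in geometric intersection graphs. In \emph{Proc. SODA}, 2023. arXiv:2211.05345.
\bibitem{CHY} T. M. Chan, Q. He, and Y. Yu. On the fine-grained complexity of small-size geometric set cover and discrete $k$-center for small $k$. In \emph{Proc. ICALP}, 34:1--34:19, 2023. arXiv:2305.01892.
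\bibitem{CIMY1} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.
\bibitem{CIMY2} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem{Fis} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{FJ} G. N. Frederickson and D. B. Johnson. Generalized selection and ranking: sorted matrices. \emph{SIAM J. Comput.} 13, 1984.
\bibitem{GT} H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.} 30, 1985.
\bibitem{IR} A. Itai and M. Rodeh. Finding a minimum circuit in a graph. \emph{SIAM J. Comput.} 7, 1978.
\bibitem{KKS} M. J. Katz, K. Kedem, and M. Segal. Discrete rectilinear 2-center problems. \emph{Comput. Geom.} 15, 2000.
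\bibitem{SW} M. Sharir and E. Welzl. Rectilinear and polygonal $p$-piercing and $p$-center problems. In \emph{Proc. SoCG}, 1996.
\bibitem{WW} V. Vassilevska Williams and R. R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65, 2018.
\end{thebibliography}

\end{document}
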